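\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\B}{\mathcal B}

\title{A short proof of the Bollob\'as--Scott theorem\\ on the Erd\H os--Moser covering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $k,r$ and large $n$, Bollob\'as and Scott determined the minimum number of edges in an $r$-uniform hypergraph on $n$ vertices in which every $k$-set is covered by a vertex, and they found all the extremal hypergraphs. We give a short, self-contained proof of their full theorem by elementary counting. We also show that when $k=r$ their formula holds for every $n>k$.
\end{abstract}

\section{Introduction}

We identify an $r$-uniform hypergraph, or \emph{$r$-graph}, with its set of edges. A \emph{face} is any set of $r-1$ vertices, and the faces of a set are its $(r-1)$-subsets. We write $X+u$ for $X\cup\{u\}$ when $u\notin X$. In an $r$-graph $H$, a vertex $u\notin X$ \emph{covers} the set $X$ if $S+u\in H$ for every face $S$ of $X$. For $n>k$, let $f(n,k,r)$ be the least number of edges in an $r$-graph on $n$ vertices in which every $k$-set is covered.

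A \emph{covering design} on a set $W$ is an $r$-graph on $W$ in which every face of $W$ lies in an edge. Let $D(m,r)$ be the least size of a covering design on $m$ vertices. Throughout, put
\[
t=k-r+1.
\]
Let $\mathcal G(n,k,r)$ be the family of $r$-graphs on an $n$-set $V$ that consist of all $r$-sets meeting some $t$-set $A$, together with a covering design of minimum size on $V\setminus A$. Each of them has
\[
g(n,k,r)=\binom nr-\binom{n-t}r+D(n-t,r)
\]
edges.

\begin{theorem}[Bollob\'as and Scott \cite{BS}]\label{main}
Let $k\ge r\ge2$, and let $n$ be sufficiently large in terms of $k$ and $r$. Then $f(n,k,r)=g(n,k,r)$. Moreover, every $r$-graph with $n$ vertices and $f(n,k,r)$ edges in which every $k$-set is covered belongs to $\mathcal G(n,k,r)$.
\end{theorem}

The theorem is trivially true in the other cases where $g$ is defined. For $k=r-1$ the hypothesis says that the $r$-graph is a covering design, and for $r=1$ it says that there are at least $k+1$ edges.

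\paragraph{Previous work.}
Erd\H os and Moser \cite{EM} settled the case $r=2$ for all $n>k$. For general $r$, the bound of Frankl and Pach \cite{FP} on families without many disjointly representable members, applied to the non-edges, gives the weaker inequality $f(n,k,r)\ge\binom nr-\binom{n-t}r$.

The only earlier proof of Theorem~\ref{main} that I know of is the original one. It is an induction on $r$, starting from the Erd\H os--Moser theorem. The induction hypothesis and the Kruskal--Katona theorem are used to analyse the degree sequence and find $t$ vertices of almost full degree. Hall's theorem then sets up an application of a cleaning lemma. That lemma is the longest part of the proof: it uses a random $(r+1)$-partition, two cases with different modifications of the hypergraph, several passages to subfamilies, and the Loomis--Whitney inequality.

\paragraph{What is new.}
We give a proof of Theorem~\ref{main} that has no induction on $r$, treats all $r\ge2$ alike, and relies on no outside result. There are two main simplifications.
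\begin{enumerate}
\item We count faces instead of vertex degrees. A single double count shows that almost every face $S$ has a distinguished set $A(S)$ of $t$ neighbours, and that adjacent faces almost always have the same set.
\item We replace the cleaning lemma by one greedy choice of an independent set in a graph of maximum degree at most $r$.
\end{enumerate}
Section~\ref{diag}, which is not needed for Theorem~\ref{main}, shows that for $k=r$ the formula holds for all $n>k$.

We keep from \cite{BS} the plan of first finding the approximate structure and then making it exact. The observation that a non-edge meeting $A$ forces many $r$-sets to be covered from outside $A$, and the device of restoring two faces with one new edge, also come from \cite{BS}.

\section{Preliminaries}

Fix $k\ge r\ge 2$ and let $N=\binom n{r-1}$ be the number of faces. Asymptotic notation refers to $n\to\infty$.

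\paragraph{The upper bound \cite{BS}.}
In a member of $\mathcal G(n,k,r)$, a $k$-set $X$ is covered by any vertex of $A\setminus X$. If there is no such vertex, then $X=A\cup S$ for a face $S$ of $V\setminus A$, and $X$ is covered by any $u$ for which $S+u$ is in the design. So $f(n,k,r)\le g(n,k,r)$.

To estimate $g$ we use a construction that \cite{BS} credits to Alon. Take the $r$-subsets of $\mathbb Z_m$ with sum $0$. Each face lies in at most one of them. A face that lies in none can be ordered so that $2x_1+x_2+\dots+x_{r-1}=0$, so there are at most $2m^{r-2}$ such faces. Adding an edge for each gives $D(m,r)\le\frac1r\binom m{r-1}+2m^{r-2}$. At most $tN$ of the $r$-sets meet $A$, so
\begin{equation}\label{upper}
f(n,k,r)\le g(n,k,r)\le\bigl(t+\tfrac1r+o(1)\bigr)N .
\end{equation}

\paragraph{Shadows.}
For a family $\B$ of $s$-sets, let $\partial\B$ be the family of $(s-1)$-sets contained in a member of $\B$. The following crude bound comes from a standard deletion argument (compare \cite[Lemma 3.1]{KMV}).

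\begin{lemma}\label{shadow}
Let $s\ge1$ and $d>0$. If $\B$ is a nonempty family of $s$-sets with $|\B|\ge d\,|\partial\B|$, then $|\B|\ge d^s/s!$.
\end{lemma}

\begin{proof}
While some $(s-1)$-set lies in at least one but fewer than $d$ of the remaining members, delete those members. Fewer than $d\,|\partial\B|$ members are deleted, so some member survives. Order its elements, and replace the first, second, \dots, $s$th entry in turn, always staying among the survivors. Each step has at least $d$ choices, counting the choice of keeping the entry. This produces at least $d^s$ distinct ordered members of $\B$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $H$ be an $r$-graph on an $n$-set $V$ in which every $k$-set is covered, and suppose that $|H|\le g(n,k,r)$. It suffices to show that $H\in\mathcal G(n,k,r)$ when $n$ is large. A \emph{clique} is a set all of whose $r$-subsets are edges of $H$.

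\subsection*{Step 1. There is a $t$-set $A$ such that $A\cup S$ is a clique for all but $o(N)$ faces $S$}

Every set of at most $k$ vertices is covered, since it extends to a $k$-set. So for each $r$-set $R$ we can choose $u_1,\dots,u_t$ in turn, with $u_i$ covering $R\cup\{u_1,\dots,u_{i-1}\}$. Fix such a choice and put $Q(R)=\{u_1,\dots,u_t\}$. Then
\begin{equation}\label{Q}
\text{every $r$-subset of $R\cup Q(R)$ other than $R$ is an edge.}
\end{equation}

Call a face \emph{light} if it lies in at most $n^{1/3}$ edges. By \eqref{upper}, all but at most $r|H|/n^{1/3}=o(N)$ faces are light. For a light face $S$, let
\[
A(S)=\{u\notin S:\ S+u\text{ is an edge whose only light face is }S\}.
\]
We claim that
\begin{equation}\label{key}
Q(S+w)\subseteq A(S)\quad\text{for all but at most $n^{2/3}$ vertices }w\notin S .
\end{equation}
Indeed, suppose that $u\in Q(S+w)\setminus A(S)$. By \eqref{Q}, $S+u$ is an edge, so there are at most $n^{1/3}$ possibilities for $u$. Given $u$, fix a light face $S'\ne S$ of $S+u$; one exists because $u\notin A(S)$. Since $u\in S'$, \eqref{Q} shows that $S'+w$ is an edge. This leaves at most $n^{1/3}$ possibilities for $w$, which proves \eqref{key}.

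In particular, $|A(S)|\ge t$ for every light face $S$. Call $S$ \emph{tight} if it is light and $|A(S)|=t$. For a tight face the inclusion in \eqref{key} is an equality, so $S\cup A(S)$ is a clique by \eqref{Q}. This clique has $k$ vertices, and a vertex $u$ that covers it gives an edge $S+u$ with $u\notin A(S)$.

Now let each edge divide a unit weight equally among its light faces, if it has any. A tight face receives at least $t+1/r$, and any other light face receives at least $|A(S)|\ge t+1$. So if $y$ light faces are not tight, then
\[
\bigl(t+\tfrac1r\bigr)(1-o(1))N+\bigl(1-\tfrac1r\bigr)y\le|H| .
\]
By \eqref{upper}, $y=o(N)$. Thus all but $o(N)$ faces are tight.

Finally, choose distinct vertices $v_1,\dots,v_{2r-2}$ uniformly at random, and let $S_i=\{v_i,\dots,v_{i+r-2}\}$ for $1\le i\le r$. Each $S_i$ is a uniformly random face, and $S_i\cup S_{i+1}$ arises from either $S_i$ or $S_{i+1}$ by adding a uniformly random new vertex. By \eqref{key} and a union bound, with probability $1-o(1)$ all the $S_i$ are tight and
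\[
A(S_i)=Q(S_i\cup S_{i+1})=A(S_{i+1})\qquad(1\le i<r).
\]
Fix a value of $S_1$ for which this event has conditional probability $1-o(1)$, and put $A=A(S_1)$. Given $S_1$, the face $S_r$ is uniform among the $(1-o(1))N$ faces disjoint from $S_1$. Hence all but $o(N)$ faces $S$ are tight and have $A(S)=A$. For each of these, $A\cup S$ is a clique.

\subsection*{Step 2. The structure is exact}

Let $W=V\setminus A$, and let $G$ consist of the edges of $H$ inside $W$. For each face $S$ of $W$, a vertex $u$ covering the $k$-set $A\cup S$ gives an edge $S+u\in G$. So $G$ is a covering design on $W$.

Let $\B$ be the family of faces $S$ of $W$ for which $A\cup S$ is not a clique. By Step~1, $|\B|=o(n^{r-1})$. Every non-edge meeting $A$ lies in $A\cup S$ for some $S\in\B$, so there are at most $\binom kr|\B|$ such non-edges. Since $|H|\le g(n,k,r)$, it follows that
\begin{equation}\label{budget}
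|G|-D(n-t,r)\le\binom kr|\B| .
\end{equation}
If $\B$ is empty, then every $r$-set meeting $A$ is an edge and $G$ has minimum size, so $H\in\mathcal G(n,k,r)$. Suppose then that $\B\ne\emptyset$. We shall contradict \eqref{budget} by finding a covering design much smaller than $G$.

\medskip\noindent\emph{Finding spare edges.}
Call a face \emph{shared} if it lies in at least two edges of $G$. Let $T\in\partial\B$, and fix $x$ with $S=T+x\in\B$. The set $A\cup S$ contains a non-edge, and this non-edge contains some $a\in A$. For each of the $n-k$ vertices $w\in W\setminus S$, choose a vertex $u$ covering the $k$-set $(A\setminus\{a\})\cup(S+w)$. The non-edge shows that $u\ne a$, so $u\in W$. Therefore
\begin{equation}\label{spare}
\text{$T+w+u$ is an edge of $G$, and each of its faces other than $T+w$ is shared,}
\end{equation}
because such a face $F$ contains $u$ and so also lies in the edge $F+x\in G$. Call the edges $T+w+u$ obtained in this way \emph{spare}. An edge arises from at most $r(r-1)$ pairs $(T,w)$, so there are at least $(n-k)|\partial\B|/(r(r-1))$ spare edges.

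\medskip\noindent\emph{Deleting.}
For each shared face, pick two edges of $G$ that contain it and declare them to be in conflict. Each edge is in conflict with at most $r$ others. So we can greedily choose a set $E$ of spare edges, no two in conflict, with
\[
|E|\ge\frac{(n-k)|\partial\B|}{(r+1)r(r-1)}\ge\frac{n-k}{r^3}\,|\partial\B| .
\]
Delete $E$ from $G$. Every shared face still lies in an edge. So by \eqref{spare}, at most $|E|$ faces of $W$ now lie in no edge, and each of them has the form $T+w$ with $T\in\partial\B$.

\medskip\noindent\emph{Repairing.}
Assign each of these faces to one such $T$, and split the faces assigned to each $T$ into pairs, with at most one left over. For each pair $T+w$, $T+w'$, add the edge $T+w+w'$. For each leftover face, add any $r$-subset of $W$ containing it. We have added at most $(|E|+|\partial\B|)/2$ edges, and we again have a covering design on $W$. Hence
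\[
|G|-D(n-t,r)\ge\frac{|E|-|\partial\B|}2\ge\frac12\Bigl(\frac{n-k}{r^3}-1\Bigr)|\partial\B| .
\]
Together with \eqref{budget}, this gives $|\B|\ge cn|\partial\B|$ for large $n$, where $c=c(k,r)>0$. By Lemma~\ref{shadow}, $|\B|\ge(cn)^{r-1}/(r-1)!$. This contradicts $|\B|=o(n^{r-1})$ and proves Theorem~\ref{main}. \qed

\section{The case $k=r$ for all $n$}\label{diag}

When $k=r$, the value of $f$ can be found without any asymptotics. Here we make no claim about which hypergraphs are extremal for small $n$.

\begin{proposition}
For all $n>r\ge2$ we have $f(n,r,r)=g(n,r,r)=\binom{n-1}{r-1}+D(n-1,r)$.
\end{proposition}

\begin{proof}
The construction gives the upper bound for every $n>r$. For the lower bound, let $H$ be an $r$-graph on an $n$-set $V$ in which every $r$-set is covered. Fix any vertex $a$. Let $W=V\setminus\{a\}$, let $G$ consist of the edges inside $W$, and let $\B$ be the family of faces $S$ of $W$ with $S+a\notin H$.

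For each face $S$ of $W$, choose a vertex $u$ covering $S+a$ and put $e_S=S+u\in G$. No face of $e_S$ other than $S$ belongs to $\B$. Hence the edges $e_S$ with $S\in\B$ are distinct. Delete them from $G$ to obtain $G'$.

We check that $G'$ is a covering design on $W$. If $S\notin\B$, then $e_S$ has no face in $\B$, so it was not deleted. If $S\in\B$, let $u'$ cover the $r$-set $e_S$. Then $u'\ne a$, so $S+u'$ is an edge of $G$ different from $e_S$. It belongs to $G'$, because $e_S$ is the only deleted edge containing $S$. Therefore
\[
|H|=\binom{n-1}{r-1}-|\B|+|G|=\binom{n-1}{r-1}+|G'|\ge\binom{n-1}{r-1}+D(n-1,r).\qedhere
\]
\end{proof}

\end{document}
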